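\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathscr A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Brown}{\mathrm{Brown}}
\newcommand{\Law}{\mathrm{Law}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Brown measure of a self-adjoint plus an elliptic element: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ho's theorem on the Brown measure of the free sum of a self-adjoint element and an elliptic element. It covers the density, both push-forward properties, and the case in which the elliptic element is an imaginary multiple of a semicircular element. Outside the support, a factorization gives the resolvent as a geometric series. One free integration by parts shows that the $L^2$-norm of the resolvent is monotone along vertical half-lines, and this determines the logarithmic potential inside the support. Neither Hamilton--Jacobi theory nor operator-valued subordination is used.
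\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The sum of a self-adjoint and an elliptic element}

Let $y_0$, $\tilde\sigma_{s-t/2}$ and $\sigma_{t/2}$ be freely independent elements of a $W^*$-probability space $(\A,\tau)$. The first is bounded and self-adjoint, with law $\nu$. The other two are centered semicircular elements whose variances are their subscripts. This paper concerns the Brown measure of
\[
X=y_0+\tilde\sigma_{s-t/2}+i\sigma_{t/2}.
\]
The element $X-y_0$ is called elliptic. It is the circular element $c_s$ when $t=s$, and it is $i\sigma_s$ when $t=2s$.

Ho \cite{Ho} determined $\Brown(X)$ and related it by push-forward maps to $\Brown(y_0+c_s)$ and to $\Law(y_0+\sigma_s)$. His proof starts from the cases $t=s$ and $t=2s$, due to Ho and Zhong \cite{HoZhong} and to Hall and Ho \cite{HallHo}. Both cases were obtained by the method of Driver, Hall and Kemp \cite{DHK}. In that method, free It\^o calculus gives a Hamilton--Jacobi equation for
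\begin{equation}\label{eq:S}
S(\lambda,\eps)=\tau\big[\log\big((\lambda-X)^*(\lambda-X)+\eps\big)\big],\qquad \lambda=a+ib\in\C,\quad \eps>0,
\end{equation}
and one analyzes its characteristics as $\eps\to0$.

Zhong \cite{Zhong} found a second proof, which also treats non-self-adjoint $y_0$; see \cite{BYZ} for an extension. He computes the operator-valued subordination functions of a $2\times2$ Hermitization, proves a push-forward relation for each $\eps>0$, and shows that the maps involved converge as $\eps\to0$. Hermitization also underlies the earlier nonrigorous computation of Jarosz and Nowak \cite{JN}, and Kargin's variational formula \cite{Kargin} for the potential of a matrix-valued semicircular element.

These proofs first solve the problem for $\eps>0$ and then follow the solution to the limit. We show that, for self-adjoint $y_0$, the problem for $\eps>0$ need not be solved. All values of $t$ are treated together, and no previously computed Brown measure is used.

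\subsection{Statements of results}

We work under the hypothesis of \cite{Ho}.

\begin{assumption}\label{assump}
We have $0<t\le 2s$, and if $t=2s$ then $\nu$ is not a Dirac measure.
\end{assumption}

For $z\in\C$, put
\[
T(z)=\int\frac{d\nu(x)}{|z-x|^2}\in(0,\infty],\qquad G(z)=\int\frac{d\nu(x)}{z-x},
\]
the second integral being defined whenever the first is finite. For $\alpha\in\R$, put
\begin{gather*}
v(\alpha)=\min\{\beta\ge0 : T(\alpha+i\beta)\le 1/s\},\qquad
g(\alpha)=\int\frac{(\alpha-x)\,d\nu(x)}{(\alpha-x)^2+v(\alpha)^2},\\
a_{s,t}(\alpha)=\alpha+(s-t)g(\alpha),\qquad \psi(\alpha)=a_{s,0}(\alpha)=\alpha+sg(\alpha).
\end{gather*}
The functions $v$, $g$ and $\psi$ do not depend on $t$. Both $v$ and $\psi$ were introduced by Biane \cite{Biane}; in \cite{Ho} they are called $v_{y_0,s}$ and $\psi_{y_0,s}$. The result we prove is the main theorem of \cite{Ho}, Theorem 1.2 there.

\begin{theorem}[Ho]\label{thm:main}
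The function $v$ is continuous and $a_{s,t}$ is an increasing homeomorphism of $\R$. Let $\alpha_{s,t}$ be its inverse, and set
\[
b_{s,t}(a)=\frac ts\,v(\alpha_{s,t}(a)),\qquad \Omega_{s,t}=\{a+ib:|b|<b_{s,t}(a)\}.
\]
Then $\alpha_{s,t}$ and $v\circ\alpha_{s,t}$ are smooth on $\Omega_{s,t}\cap\R$, and the following hold.
\begin{enumerate}
\item The open set $\Omega_{s,t}$ has full measure for $\Brown(X)$; in particular, its boundary has measure zero. On $\Omega_{s,t}$, the Brown measure is absolutely continuous, with the density
\[
w(a+ib)=\frac1{2\pi t}\left(1+t\,\frac{d}{da}\,g(\alpha_{s,t}(a))\right),
\]
which does not depend on $b$.

\item The homeomorphism $U_{s,t}(\alpha+i\beta)=a_{s,t}(\alpha)+i\frac ts\beta$ of $\C$ pushes $\Brown(y_0+c_s)$ forward to $\Brown(X)$.

\item The map $Q_{s,t}(a+ib)=\psi(\alpha_{s,t}(a))$ pushes $\Brown(X)$ forward to $\Law(y_0+\sigma_s)$. When $s\ne t$, this map is
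\[
Q_{s,t}(a+ib)=\frac{sa-t\alpha_{s,t}(a)}{s-t}.
\]
\end{enumerate}
\end{theorem}

We now outline the proof. Let $m=\partial S/\partial\eps$; outside the spectrum, its limit as $\eps\to0$ is the squared $L^2$-norm of $(\lambda-X)^{-1}$. Free integration by parts gives
\begin{equation}\label{eq:key}
\frac{\partial S}{\partial b}=\frac{2bm}{1+tm}.
\end{equation}
Differentiating this identity in $\eps$ shows that $m$ can only increase as $\lambda$ moves vertically toward the real axis. Above $\Omega_{s,t}$ the resolvent is an explicit geometric series, and its $L^2$-norm blows up at the upper boundary of $\Omega_{s,t}$. Hence $m\to\infty$ as $\eps\to0$ at every point of $\Omega_{s,t}$, and there \eqref{eq:key} becomes $\partial S/\partial b=2b/t$. This determines the potential in $\Omega_{s,t}$ from its boundary values. It also explains why the density does not depend on $b$.

Several ingredients have earlier sources. The Cauchy--Schwarz argument in Section~\ref{sect:domain} is Biane's \cite{Biane}, and the conclusions of that section are in \cite{HallHo,Ho}. The factorization in Section~\ref{sect:outside} is of Wiener--Hopf type and is modeled on Haagerup's treatment of the $R$-transform by creation operators \cite{Haagerup}. Locating the spectrum of a free sum through the $L^2$-norm of its resolvent goes back to Lehner \cite{Lehner} and Biane and Lehner \cite{BL}; see also \cite{Miyagawa}. The spectrum of $X$ itself was found in \cite{HallHoSpec}. Identity \eqref{eq:key} is a scalar consequence of the Schwinger--Dyson equation, so it is implicit in the Hermitization method, and its limiting form inside the domain appears in \cite{HallHo}. The step that we believe to be new is to deduce monotonicity from \eqref{eq:key} and to use it to pass from the outside of the domain to the inside.

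We use only the textbook facts recalled in Section~\ref{sect:background}. Biane's formula for $\Law(y_0+\sigma_s)$ is derived along the way. We do not revisit the large-$s$ asymptotics that \cite{Ho} goes on to obtain from Theorem~\ref{thm:main}.

\section{Background}\label{sect:background}

\subsection{Free random variables}

Let $\sigma$ be a centered semicircular element of variance $r$, free from a unital $*$-algebra $\mathscr B$. If $u_j=d_j+c_j\sigma$ with $d_j\in\mathscr B$ and $c_j\in\C$, then
\begin{equation}\label{eq:ibp}
\tau(\sigma u_1\cdots u_n)=r\sum_{j=1}^n c_j\,\tau(u_1\cdots u_{j-1})\,\tau(u_{j+1}\cdots u_n).
\end{equation}
This is \textbf{free integration by parts} \cite[Chapter 8]{MS}. It is the moment-cumulant formula for the left side, since the only nonzero free cumulants involving the first factor are $\kappa_2(\sigma,u_j)=rc_j$.

Our statements depend only on the joint distribution of $y_0$ and the two semicircular elements, so we may use their \textbf{standard realization} \cite[Chapters 1 and 2]{VDN}. Let $(\mathcal H,\xi)$ be the free product of $(L^2(\nu),1)$ and the full Fock space over $\C^2$ with its vacuum vector. Multiplication by $x$ on $L^2(\nu)$ induces an operator $y_0$ on $\mathcal H$, and the two left creation operators induce $\ell_1,\ell_2$. The state $\tau=\langle\,\cdot\,\xi,\xi\rangle$ is a faithful normal trace on the von Neumann algebra $\A$ generated by $y_0$, $\ell_1+\ell_1^*$ and $\ell_2+\ell_2^*$. These three elements are free, and the last two are semicircular of variance $1$.

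For every bounded function $d$ of $y_0$, we have the well-known relations (compare \cite{Shl})
\begin{equation}\label{eq:fock}
\ell_j^*d\,\xi=0,\qquad \ell_j^*d\,\ell_k=\delta_{jk}\tau(d).
\end{equation}
For $d=1$ these are the Fock space relations. If $\tau(d)=0$, then $d$ sends $\xi$ and the range of $\ell_k$ into the closed span of the tensor words whose first letter lies in $L^2(\nu)\ominus\C1$, and $\ell_j^*$ annihilates those words.

Put $\ell_\pm=\sqrt{s-t/2}\;\ell_1\pm i\sqrt{t/2}\;\ell_2$. Then $X=y_0+\ell_++\ell_-^*$, and \eqref{eq:fock} gives
\begin{equation}\label{eq:rel}
\ell_\pm^*d\,\xi=0,\qquad \ell_+^*d\,\ell_+=\ell_-^*d\,\ell_-=s\,\tau(d),\qquad \ell_-^*d\,\ell_+=(s-t)\,\tau(d).
\end{equation}

\subsection{The Brown measure}

The function $S$ in \eqref{eq:S} is smooth. As $\eps\downarrow0$, it decreases to a subharmonic function $L(\lambda)$. The \textbf{Brown measure} is the distribution
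\[
\Brown(X)=\frac1{4\pi}(\partial_a^2+\partial_b^2)L,
\]
and it is a probability measure; see \cite{Brown} or \cite[Chapter 11]{MS}.

A smooth family $P$ of positive invertible elements satisfies $(\tau[\log P])'=\tau(P'P^{-1})$. In particular,
\[
m(\lambda,\eps):=\partial_\eps S(\lambda,\eps)=\tau\big[\big((\lambda-X)^*(\lambda-X)+\eps\big)^{-1}\big].
\]
As $\eps\downarrow0$, this increases to a limit $m(\lambda,0)\in(0,\infty]$. Outside the spectrum of $X$, the function $L$ is smooth, and
\begin{equation}\label{eq:dL}
dL=2\re\big(\tau[(\lambda-X)^{-1}]\,d\lambda\big),\qquad m(\lambda,0)=\|(\lambda-X)^{-1}\xi\|^2 .
\end{equation}

\section{The Brown measure computation}

In Sections~\ref{sect:domain} and~\ref{sect:outside} we also allow $t=0$, provided that $\nu$ is not a Dirac measure. The hypothesis in these two sections is therefore
\begin{equation}\label{eq:hyp}
|s-t|\le s,\quad\text{with strict inequality if $\nu$ is a Dirac measure.}
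\end{equation}

\subsection{The domain}\label{sect:domain}

The map $\beta\mapsto T(\alpha+i\beta)$ from $[0,\infty)$ to $(0,\infty]$ is continuous, strictly decreasing, and at most $\beta^{-2}$. So $v$ is well defined and $v\le\sqrt s$. For $\beta>0$, the numbers $v(\alpha)-\beta$ and $T(\alpha+i\beta)-1/s$ have the same sign. The sets $\{v>\beta\}$ and $\{v<\beta\}$ are thus open, and $v$ is continuous.

Write $\zeta(\alpha)=\alpha+iv(\alpha)$. Where $v>0$ we have $T(\zeta(\alpha))=1/s$ and $\partial_\beta T<0$, so $v$ and $g$ are smooth there by the implicit function theorem. Since $\im G(z)=-T(z)\im z$,
\begin{equation}\label{eq:Gbdry}
G(\zeta(\alpha))=g(\alpha)-\frac is\,v(\alpha),\qquad\alpha\in\R.
\end{equation}
Let
\[
\Delta=\{\alpha+i\beta:\beta>v(\alpha)\},\qquad H(z)=z+(s-t)G(z).
\]
We have $T<1/s$ on $\Delta$. On $\overline\Delta$ we have $T\le 1/s$, and hence $|G|\le s^{-1/2}$.

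\begin{theorem}\label{thm:domain}
\begin{enumerate}
\item The function $a_{s,t}$ is an increasing homeomorphism of $\R$, with positive derivative where $v>0$. Consequently, $\alpha_{s,t}$ and $v\circ\alpha_{s,t}$ are smooth on $\Omega_{s,t}\cap\R$.
\item Let $E=\{a+ib:b>b_{s,t}(a)\}$. There is a continuous map $\omega:\overline E\to\overline\Delta$ such that
\[
H(\omega(\lambda))=\lambda,\qquad \omega(E)\subset\Delta,\qquad \omega(a+ib_{s,t}(a))=\zeta(\alpha_{s,t}(a)).
\]
\end{enumerate}
\end{theorem}

Both points come from one estimate.

\begin{lemma}\label{lem:CS}
For distinct $z_1,z_2\in\overline\Delta$ and nonreal $z\in\overline\Delta$,
\begin{equation}\label{eq:LipG}
s|G(z_1)-G(z_2)|\le|z_1-z_2|,\qquad s|G'(z)|\le1 .
\end{equation}
Both inequalities are strict if $\nu$ is not a Dirac measure.
\end{lemma}

\begin{proof}
Up to sign, the difference quotient of $G$ is the integral below, and so is $G'(z)$ if we take $z_1=z_2=z$. By the Cauchy--Schwarz inequality,
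\[
\left|\int\frac{d\nu(x)}{(z_1-x)(z_2-x)}\right|\le\sqrt{T(z_1)T(z_2)}\le\frac1s .
\]
Equality requires a constant $c$ with $\bar z_2-x=c(z_1-x)$ for $\nu$-almost every $x$. If $\nu$ is not a Dirac measure, this holds for two values of $x$, so $c=1$ and $\bar z_2=z_1$. In the closed upper half plane this means $z_1=z_2\in\R$, a case we have excluded.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:domain}}]
Square the first inequality of \eqref{eq:LipG} at $z_j=\zeta(\alpha_j)$, where $\alpha_1\neq\alpha_2$. By \eqref{eq:Gbdry}, the term $(v(\alpha_1)-v(\alpha_2))^2$ appears on both sides and cancels. In the same way, where $v>0$ we have $|sg'-iv'|=s|G'(\zeta)\zeta'|\le|1+iv'|$, and $(v')^2$ cancels. Thus
\begin{equation}\label{eq:Lipg}
s|g(\alpha_1)-g(\alpha_2)|\le|\alpha_1-\alpha_2|,\qquad s|g'|\le1\ \text{ on }\{v>0\},
\end{equation}
again strictly if $\nu$ is not a Dirac measure. By \eqref{eq:hyp}, all the inequalities in \eqref{eq:LipG} and \eqref{eq:Lipg} are strict once the factor $s$ is replaced by $|s-t|$. As $g$ is bounded, Point 1 follows.

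It also follows that $H$ is continuous and injective on $\overline\Delta$. It is proper, because $H(z)-z$ is bounded, so it is a homeomorphism of $\overline\Delta$ onto a closed set. By \eqref{eq:Gbdry},
\[
H(\zeta(\alpha))=a_{s,t}(\alpha)+i\,\frac ts\,v(\alpha),
\]
so $H$ maps $\partial\Delta$ onto the graph of $b_{s,t}$. The set $H(\Delta)\cap E=H(\overline\Delta)\cap E$ is therefore closed in $E$. It is open by the open mapping theorem, and it contains $H(i\beta)$ for large $\beta$. Since $E$ is connected, $E\subset H(\Delta)$. Take $\omega=H^{-1}$ on $\overline E$.
\end{proof}

\subsection{The resolvent outside the domain}\label{sect:outside}

\begin{theorem}\label{thm:outside}
If $z\in\Delta$ and $\lambda=H(z)$, then $\lambda-X$ is invertible, and
\[
\tau[(\lambda-X)^{-1}]=G(z),\qquad m(\lambda,0)=\frac{T(z)}{1-sT(z)}.
\]
\end{theorem}

\begin{proof}
Let $D=(z-y_0)^{-1}$, $V=D\ell_+$ and $W=\ell_-^*D$. By \eqref{eq:rel},
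\[
(1-W)(z-y_0)(1-V)=z-y_0-\ell_+-\ell_-^*+\ell_-^*D\ell_+=\lambda-X .
\]
Also by \eqref{eq:rel}, both $V^*V$ and $WW^*$ equal the scalar $sT(z)<1$. All three factors are therefore invertible on $\mathcal H$. So $\lambda-X$ is invertible on $\mathcal H$, and hence in $\A$. Since $W\xi=0$,
\[
(\lambda-X)^{-1}\xi=(1-V)^{-1}D\xi=\sum_{n\ge0}V^nD\xi .
\]
Since $V^*\xi=0$, the inner product of this vector with $\xi$ is $\langle D\xi,\xi\rangle=G(z)$. Since $V^*D\xi=0$ and $V^*V=sT(z)$, the terms of the series are mutually orthogonal, with squared norms $(sT(z))^nT(z)$. Their sum is $m(\lambda,0)$, by \eqref{eq:dL}.
\end{proof}

The case $t=0$ gives Biane's free convolution formula.

\begin{corollary}[Biane \cite{Biane}]\label{cor:Biane}
The function $\psi$ is an increasing homeomorphism of $\R$, and $\Law(y_0+\sigma_s)$ has a density $p$, given by $p(\psi(\alpha))=v(\alpha)/(\pi s)$.
\end{corollary}

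\begin{proof}
If $\nu$ is not a Dirac measure, apply Theorems~\ref{thm:domain} and~\ref{thm:outside} with $t=0$. Then $E$ is the upper half plane, and the Cauchy transform of $y_0+\sigma_s$ is $G\circ\omega$. This function is continuous up to $\R$, and its imaginary part at $\psi(\alpha)$ is $-v(\alpha)/s$ by \eqref{eq:Gbdry}. Stieltjes inversion gives the claim.

If $\nu$ is a Dirac measure, translate it to $0$. For $\alpha^2\le s$ we find $v(\alpha)=\sqrt{s-\alpha^2}$ and $\psi(\alpha)=2\alpha$, and otherwise $v(\alpha)=0$ and $\psi(\alpha)=\alpha+s/\alpha$. The claim is then the formula for the semicircle density.
\end{proof}

\subsection{The potential inside the domain}\label{sect:inside}

From now on Assumption~\ref{assump} is in force, so $t>0$.

\begin{theorem}\label{thm:inside}
For $a+ib\in\Omega_{s,t}$, we have
\[
L(a+ib)=L(a)+\frac{b^2}{t},\qquad \frac{d}{da}L(a)=2g(\alpha_{s,t}(a)).
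\]
\end{theorem}

The next proposition contains all that we need to know about $\eps>0$.

\begin{proposition}\label{prop:key}
Identity \eqref{eq:key} holds for all $\lambda\in\C$ and $\eps>0$. For each $a\in\R$ and $\eps\ge0$, the function $b\mapsto m(a+ib,\eps)$ is even, and it is nonincreasing on $[0,\infty)$.
\end{proposition}

\begin{proof}
Write $\sigma=\sigma_{t/2}$, $A=\lambda-X$, $P=A^*A$ and $R=(P+\eps)^{-1}$. Since $y_0$ is self-adjoint, $\partial_bP=i(A^*-A)=2(b-\sigma)$. Hence
\begin{equation}\label{eq:Sb}
\partial_bS=2\tau[(b-\sigma)R]=2bm-2\tau(\sigma R).
\end{equation}
The coefficient of $\sigma$ is $i$ in $A^*$ and $-i$ in $A$. So \eqref{eq:ibp} gives
\begin{align*}
\tau(\sigma P^n)&=\frac t2\sum_{j+k=n-1}\big(i\,\tau(P^j)\,\tau(AP^k)-i\,\tau(P^kA^*)\,\tau(P^j)\big)\\
&=-t\sum_{j+k=n-1}\tau(P^j)\,\tau[(b-\sigma)P^k].
\end{align*}
Multiply by $(-1)^n\eps^{-n-1}$ and sum over $n\geq 0$. For $\eps>\|P\|$, and then for all $\eps>0$ by analyticity, we obtain
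\[
\tau(\sigma R)=t\,\tau(R)\,\tau[(b-\sigma)R]=\frac t2\,m\,\partial_bS .
\]
Together with \eqref{eq:Sb}, this is \eqref{eq:key}.

Now differentiate \eqref{eq:key} in $\eps$. For $b\ge0$,
\[
\partial_bm=\partial_\eps\partial_bS=\frac{2b\,\partial_\eps m}{(1+tm)^2}=-\frac{2b\,\tau(R^2)}{(1+tm)^2}\le0 .
\]
Replacing $\sigma$ by $-\sigma$ shows that $\bar\lambda-X$ has the same $*$-distribution as $A^*$. Since $AA^*$ and $A^*A$ have the same moments, $m$ is even in $b$. Both properties pass to the limit $\eps\downarrow0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:inside}}]
By \eqref{eq:key}, $|\partial_bS|\le2|b|/t$ for every $\eps>0$. As $L$ is finite outside the spectrum of $X$, it follows that $L$ is finite and continuous on every vertical line.

Abbreviate $B=b_{s,t}$. For $a\in\Omega_{s,t}\cap\R$ and $\delta\ge0$, set
\[
\lambda_\delta(a)=a+i(B(a)+\delta),\qquad z_\delta(a)=\omega(\lambda_\delta(a)).
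\]
As $\delta\downarrow0$, the point $z_\delta(a)\in\Delta$ tends to the nonreal point $\zeta(\alpha_{s,t}(a))$, at which $T$ is continuous and equal to $1/s$. For $|b|\le B(a)$, Proposition~\ref{prop:key} and Theorem~\ref{thm:outside} give
\[
m(a+ib,0)\ge m(\lambda_\delta(a),0)=\frac{T(z_\delta(a))}{1-sT(z_\delta(a))}\longrightarrow\infty .
\]
So $m(a+ib,0)=\infty$, and \eqref{eq:key} shows that $\partial_bS\to2b/t$ as $\eps\downarrow0$. By dominated convergence,
\begin{equation}\label{eq:vertical}
L(a+ib)=L(a)+b^2/t,\qquad |b|\le B(a).
\end{equation}

Next, let $[a_1,a_2]\subset\Omega_{s,t}\cap\R$. For $\delta>0$ the smooth curve $\lambda_\delta$ avoids the spectrum, and \eqref{eq:dL} and Theorem~\ref{thm:outside} give
\[
\Big[L(\lambda_\delta(a))\Big]_{a_1}^{a_2}=2\int_{a_1}^{a_2}\re\big[G(z_\delta(a))\,(1+iB'(a))\big]\,da .
\]
Let $\delta\downarrow0$. By \eqref{eq:Gbdry} and the continuity of $G\circ\omega$, the factor $G(z_\delta(a))$ tends to $g(\alpha_{s,t}(a))-iB(a)/t$, uniformly on $[a_1,a_2]$. On the left side we use vertical continuity and \eqref{eq:vertical}. The result is
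\[
\left[L(a)+\frac{B(a)^2}{t}\right]_{a_1}^{a_2}=\int_{a_1}^{a_2}\left(2g(\alpha_{s,t}(a))+\frac{2B(a)B'(a)}{t}\right)da .
\]
The terms containing $B$ cancel, which leaves the second formula of the theorem.
\end{proof}

\subsection{The density and the two push-forward properties}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
The assertions preceding Point 1 were proved in Section~\ref{sect:domain}. Let $Q=\psi\circ\alpha_{s,t}$, an increasing homeomorphism of $\R$. With $\alpha=\alpha_{s,t}(a)$, we have
\[
a=\alpha+(s-t)g(\alpha),\qquad Q(a)=\alpha+sg(\alpha)=a+tg(\alpha).
\]
Eliminating $g(\alpha)$ gives $(s-t)Q(a)=sa-t\alpha$, the formula in Point 3.

By Theorem~\ref{thm:inside}, $L$ is smooth on the open set $\Omega_{s,t}$. The restriction of $\Brown(X)$ to this set therefore has the density
\[
\frac1{4\pi}(\partial_a^2+\partial_b^2)L=\frac1{4\pi}\left(2\,\frac d{da}\,g(\alpha_{s,t}(a))+\frac2t\right)=w(a+ib)=\frac{Q'(a)}{2\pi t}.
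\]
By Corollary~\ref{cor:Biane}, $p(Q(a))=b_{s,t}(a)/(\pi t)$; in particular, $Q$ maps $\Omega_{s,t}\cap\R$ onto $\{p>0\}$. For a Borel function $f\ge0$, integrating first in $b$ and then substituting $u=Q(a)$ gives
\[
\int_{\Omega_{s,t}}f\circ Q_{s,t}\;d\Brown(X)=\int_{\Omega_{s,t}\cap\R}f(Q(a))\,\frac{b_{s,t}(a)}{\pi t}\,Q'(a)\,da=\int_\R f(u)\,p(u)\,du .
\]
Taking $f=1$ shows that $\Omega_{s,t}$ has mass $1$. Since $\Brown(X)$ is a probability measure, it has no mass elsewhere. This proves Point 1, and the same identity for general $f$ proves Point 3.

Finally, $U_{s,t}$ is a homeomorphism of $\C$. By Theorem~\ref{thm:domain}, it restricts to a diffeomorphism of $\Lambda=\{\alpha+i\beta:|\beta|<v(\alpha)\}$ onto $\Omega_{s,t}$, with Jacobian $\frac ts a_{s,t}'(\alpha)$. The push-forward of $\Brown(X)$ by $U_{s,t}^{-1}$ is thus the measure on $\Lambda$ with density
\[
\frac{Q'(a_{s,t}(\alpha))}{2\pi t}\cdot\frac ts\,a_{s,t}'(\alpha)=\frac{\psi'(\alpha)}{2\pi s}.
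\]
This measure does not depend on $t$. At $t=s$ the map $U_{s,t}$ is the identity and $X=y_0+c_s$, so the measure is $\Brown(y_0+c_s)$. This proves Point 2.
\end{proof}

\end{document}
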